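\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BT}{{\mathbb{T}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CG}{{\mathcal{G}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\Ent}{{\mathbf{H}}}
\newcommand{\sh}{{\mathrm{short}}}
\newcommand{\lo}{{\mathrm{long}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Modular symbols and $\mu$-invariants at a fixed prime}
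\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$ and a power of the Teichm\"uller character, for example the trivial one. We prove that, for all large primes $N$, the coefficients of the corresponding Mazur--Tate elements span a positive proportion of the homology of $X_0(N)$ modulo $p$. It follows that the Hecke-equivariant $\mu$-invariant is zero on a positive proportion of the Hecke algebra, and that the number of residual representations of weight $2$ and level $N$ violating the analytic form of Greenberg's conjecture is at most a fixed fraction, smaller than $1$, of the genus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, and let $\Delta$ be the group of $(p-1)$-st roots of unity in $\BZ_p$. We fix an integer $\kappa$, which selects the power $\omega^\kappa$ of the Teichm\"uller character, and put $\epsilon=(-1)^\kappa$. The case of most interest is $\kappa=0$, which belongs to the cyclotomic $\BZ_p$-extension of $\BQ$. For a prime $N\neq p$, let $g=N/12+O(1)$ be the genus of $X_0(N)$, and let $\BT$ be the Hecke algebra of $S_2(\Gamma_0(N))$ over $\BZ$. We embed $\overline{\BQ}$ in $\overline{\BQ}_p$, and write $\CO$ for the ring of integers of $\overline{\BQ}_p$ and $\fp$ for its maximal ideal. Each of the $g$ newforms $f$ of weight $2$ and level $N$ gives a homomorphism
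$$
\varphi_f: H_1(X_0(N),\BZ)\longrightarrow \CO
$$
which has the Hecke eigenvalues of $f$ and has sign $\epsilon$ under complex conjugation. We scale it to be non-zero modulo $\fp$, and extend it to all modular symbols $\{\alpha,\beta\}$ by the Manin--Drinfeld theorem. The Mazur--Tate elements of $f$ are
$$
\theta_n(f)=\sum_{a\in G_n}\Big(\sum_{\eta\in\Delta}\eta^\kappa\,\varphi_f\{\infty,\eta a/p^n\}\Big)[a],
\qquad G_n=(1+p\BZ_p)/(1+p^n\BZ_p),
$$
where $\eta a$ is read modulo $p^n$. When $f$ is ordinary at $\fp$, they determine the $\omega^\kappa$-branch of the $p$-adic $L$-function of $f$, whose $\mu$-invariant we denote by $\mu(f)$. Greenberg's conjecture \cite[Conjecture 1.11]{Greenberg}, in its analytic form for newforms (see \cite{EPW}), says that $\mu(f)=0$ whenever the residual representation $\bar\rho_f$ is irreducible. It is the analogue for $GL_2$ of the theorem of Ferrero and Washington \cite{FW}.

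Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW} showed that the vanishing of $\mu$ is preserved by congruences. There has recently been much progress when the form is fixed and $p$ is large. For a given elliptic curve, Chakravarthy \cite{Cha} proved that $\mu\leq 1$ at all large ordinary primes, and the conjecture is proved for all but finitely many $p$ in \cite{GrEC}; see \cite{GrNF} for general newforms. These arguments compare the archimedean size of a sum of modular symbols with $p$, so they need $p$ to be large in terms of the level. For fixed $p$, Kim and Sun \cite{KS} approached the problem through the subgroup of homology generated by the relevant symbols, and we adopt their point of view. The conjecture is deduced in \cite{Cusp} from a hypothesis of joint surjectivity for cusps. The difficulty for $p\geq5$ is the sum over $\Delta$, in which the symbols attached to different $\eta$ might cancel modulo $p$.

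In the present paper, $p$ is fixed and the level grows, and we show that such cancellation does not take place on a positive proportion of the homology. For a power $q>1$ of $p$ and an integer $a$ prime to $p$, define
$$
\xi_q(a)=\sum_{\eta\in\Delta}\eta^\kappa\,\{0,\eta a/q\}\in H_1(X_0(N),\BZ_p).
$$
Let $V_q$ be the subspace of $H_1(X_0(N),\BF_p)$ spanned by the reductions of $\xi_q(a)-\xi_q(1)$ for $a\equiv1 \bmod p$. It lies in the $\epsilon$-eigenspace for complex conjugation, which has dimension $g$.

\begin{thm}\label{thm1}
There is an absolute constant $c>0$ with the following property. Let $p$ be an odd prime, let $\kappa$ be any integer, and let $N$ be a prime which is sufficiently large in terms of $p$. If $q$ is the least power of $p$ exceeding $N^{200p}$, then
$$
\dim_{\BF_p}V_q\ \geq\ c\,p^{-5}g.
$$
\end{thm}

For comparison, the independence modulo $p$ of the first Hecke translates of $\{0,\infty\}$, proved by Parent \cite{Parent} in the wake of Merel's work \cite{Merel}, gives subspaces whose dimension is a small power of $N$.

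We now state the consequences for $\mu$-invariants. The Hecke-equivariant Mazur--Tate element is
$$
\Theta_n=\sum_{a\in G_n}\xi_{p^n}(a)[a]\in H_1(X_0(N),\BZ_p)[G_n].
$$
Its image under $\varphi_f$ differs from $\theta_n(f)$ by a multiple of the norm element $\sum_a[a]$. Let $\fm$ be a maximal ideal of $\BT$ above $p$. We say that \emph{the equivariant $\mu$-invariant vanishes at $\fm$} if, for some $n$, the $\fm$-component of $\Theta_n$ is not congruent modulo $p$ to a multiple of the norm element. In particular, it is then not divisible by $p$.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, we have
$$
\sum_{\fm}\mathrm{rank}_{\BZ_p}\BT_\fm\ \geq\ c\,p^{-5}\,\mathrm{rank}_{\BZ}\BT,
$$
where $\fm$ runs over the maximal ideals above $p$ at which the equivariant $\mu$-invariant vanishes.
\end{thm}

Call a newform $f$ \emph{exceptional} if, for each $n$, the coefficients of $\theta_n(f)$ are all congruent to one another modulo $\fp$. This makes sense whether or not $f$ is ordinary. Every counterexample to Greenberg's conjecture is exceptional (Lemma \ref{lem-mu}).

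\begin{thm}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, the exceptional newforms of level $N$ give rise to at most $(1-cp^{-5})g$ systems of Hecke eigenvalues modulo $\fp$. Hence at most $(1-cp^{-5})g$ irreducible representations $\bar\rho_f$ come from ordinary newforms $f$ of level $N$ with $\mu(f)>0$.
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses, let $\nu$ be the dimension of the nilradical of $\BT/p\BT$. Then at least $cp^{-5}g-\nu$ newforms of level $N$ are not exceptional. In particular, if $p$ does not divide the discriminant of $\BT$, the proportion of non-exceptional newforms is at least $cp^{-5}$.
\end{cor}

These results fall short of Greenberg's conjecture, and they decide it for no individual form. Theorems \ref{thm1}--\ref{thm3} are unconditional. However, they give a positive proportion of \emph{newforms} only when $\nu$ is small compared with $g$, and we prove nothing about $\nu$, nor about the proportion of ordinary forms.

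The idea of the proof is as follows. The continued fraction of $a/q$ represents $\{0,a/q\}$ by a short closed path in a graph with $N+1$ edges. We choose some of the first partial quotients of $a/q$ at random. Weil's bound for Kloosterman sums shows that the paths for the other fractions $\eta a/q$ seldom pass through the edges which record these choices. Consequently, in a sum of about $N/\log N$ independent classes $\xi_q(a)$, one can still read off a number of random bits proportional to $N$. A space of small dimension has too few elements to allow this. Bounding a dimension through the entropy of locally recoverable bits is familiar from coding theory, see Katz--Trevisan \cite{KT}.

Throughout, $N$ is large in terms of $p$, and $q$ is as in Theorem \ref{thm1}. Thus
\begin{equation}\label{qsize}
q>N^{600},\qquad \log q\leq 201\,p\log N.
\end{equation}
The constants implied by $\ll$ and $O(\cdot)$ are absolute, while $N^{o(1)}$ refers to $N\to\infty$ with $p$ fixed. We write $e(x)=e^{2\pi ix}$, and a bar over a residue class denotes its inverse.

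\section{Modular symbols and the modular tree}

In this section, we represent $\xi_q(a)$ by an explicit cycle in a graph. We use the following standard properties of modular symbols \cite{Manin}, in which $\gamma\in\Gamma_0(N)$ and $*$ denotes the involution induced by $z\mapsto-\bar z$:

1) $\{\alpha,\beta\}+\{\beta,\beta'\}=\{\alpha,\beta'\}$;

2) $\{\gamma\alpha,\gamma\beta\}=\{\alpha,\beta\}$;

3) $\{\alpha,\gamma\alpha\}$ lies in $H_1(X_0(N),\BZ)$ and does not depend on the point or cusp $\alpha$;

4) $\{0,x\}^*=\{0,-x\}$ for $x\in\BQ$.

\noindent
They show that $\{0,a/q\}$ is an integral class depending only on $a \bmod q$, and that
\begin{equation}\label{sym}
\xi_q(a)^*=\epsilon\,\xi_q(a),\qquad \xi_q(\eta a)=\eta^{-\kappa}\xi_q(a)\quad(\eta\in\Delta).
\end{equation}

Put
$$
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \tau=TS,\quad J=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
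$$
Let $E$ be the geodesic arc from $i$ to $e^{\pi i/3}$. Its translates under $PSL_2(\BZ)$ are the oriented edges of a tree $\CT$, and the group permutes them simply transitively \cite[I.4.2]{Serre}. The graph $\CG=\Gamma_0(N)\backslash\CT$ is a deformation retract of $Y_0(N)$. As $X_0(N)$ has two cusps, the map from the $\BF_p$-valued cycles of $\CG$ to $H_1(X_0(N),\BF_p)$ has a kernel of dimension at most $1$.

We identify the edges of $\CG$ with $\BP^1(\BF_N)$, by sending $\gamma E$ to $s=d/v$ when $\gamma$ has bottom row $(v,d)$. The group $GL_2(\BZ)$ acts on the right through row vectors, so that $sT=s+1$ and $sS=-1/s$. The map $z\mapsto-\bar z$ carries $\gamma E$ to $J\gamma JSE$ and respects orientations. It therefore acts on the edges of $\CG$ by
\begin{equation}\label{mirror}
s^*=sJS.
\end{equation}

The path in $\CT$ from $i$ to $Ti$ is $E-\tau E$, so we define the chain $t(s)=[s]-[s\tau]$. By a \emph{run} we mean the path from $\gamma i$ to $\gamma T^bi$ through the points $\gamma T^ki$, where $b\in\BZ$. Its \emph{length} is $|b|$, and its \emph{origin} is the class $s$ of $\gamma$. Its image in $\CG$ is the chain $\sum_{0\leq k<b}t(sT^k)$ if $b\geq0$, and $-\sum_{b\leq k<0}t(sT^k)$ if $b<0$.

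Now let $0<a<q$ with $p\nmid a$, and write $a/q=[0;b_1,\ldots,b_m]$ with $b_m\geq2$, so that $m\ll\log q$. Let $u_j/v_j$ be the convergents, with $(u_{-1},v_{-1})=(1,0)$ and $(u_0,v_0)=(0,1)$. For $0\leq j\leq m$, put $\delta_j=(-1)^{j-1}$ and
$$
\gamma_j=\begin{pmatrix}u_j&\delta_ju_{j-1}\\ v_j&\delta_jv_{j-1}\end{pmatrix}\in SL_2(\BZ),\qquad s_j=\delta_jv_{j-1}/v_j\in\BP^1(\BF_N).
$$
The recurrence for the convergents gives
\begin{equation}\label{rec}
\gamma_0=S,\qquad \gamma_{j+1}=\pm\gamma_jT^{\delta_jb_{j+1}}S,\qquad s_{j+1}=-1/(s_j+\delta_jb_{j+1}).
\end{equation}
For $0\leq j<m$, the \emph{$j$-th run} of $a$ is the run from $\gamma_ji$ to $\gamma_jT^{\delta_jb_{j+1}}i=\gamma_{j+1}i$. It has origin $s_j$ and length $b_{j+1}$. Since $N\nmid q$, we have $s_m\neq\infty$. Choose $0\leq b<N$ with $s_m+b=0$, and call the run from $\gamma_mi$ to $\gamma_mT^bi$ the \emph{closing run}. Let $z(a)$ be the sum of the images in $\CG$ of these $m+1$ runs, taken with coefficients in $\BF_p$.

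Fix a set $\Delta_0$ of representatives for $\Delta/\{\pm1\}$ which contains $1$, and define
$$
Z(a)=\sum_{\eta\in\Delta_0}\eta^\kappa\big(z(\eta a)+\epsilon\,z(\eta a)^*\big).
$$

\begin{lem}\label{lem-cycle}
The chain $Z(a)$ is a cycle, and its class in $H_1(X_0(N),\BF_p)$ is the reduction of $\xi_q(a)$.
\end{lem}

\begin{proof}
The matrix $\gamma=\gamma_mT^bS$ lies in $\Gamma_0(N)$, and $\gamma0=\gamma_m\infty=a/q$. The runs of $a$ join up to a path from $i$ to $\gamma i$. By 3), $z(a)$ is a cycle with class $\{0,a/q\}$. The assertion follows from 4).
\end{proof}

Let $M\geq p$ be an integer depending only on $p$, to be chosen in Section 4. Among the runs of $a$, we call \emph{long} the closing run and those of length at least $M$, and we call the others \emph{short}. This splits $Z(a)$ as
$$
Z(a)=Z^\sh(a)+Z^\lo(a).
$$

\begin{lem}\label{lem-runs}
\begin{enumerate}
\item The chain $Z^\sh(a)$ is supported on $O(pM\log q)$ edges.
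\item Put $\CE=\{T^k,\ \tau^{-1}T^k: |k|\leq M\}$. If a short run passes along the edge $s$ of $\CG$, then its origin lies in $s\CE$.
\item There are chains $P_s$ $(s\in\BF_N)$, $\Lambda$ and $\Lambda'$ such that the image of any run is a linear combination of $\Lambda$, $\Lambda'$ and at most two of the $P_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions are immediate from the formula for the image of a run. For the third, represent $s\in\BF_N$ by an integer $0\leq s<N$, and take
$$
P_s=\sum_{0\leq s'<s}t(s'),\qquad \Lambda=\sum_{s\in\BF_N}t(s),\qquad \Lambda'=t(\infty).
$$
A run with origin $s\neq\infty$ and exponent $b$ is $P_{s+b}-P_s$ plus a multiple of $\Lambda$. A run with origin $\infty$ is a multiple of $\Lambda'$.
\end{proof}

\section{Continued fractions of Teichm\"uller multiples}

In this section, we prove that confining $a/q$ to a small interval has little effect on where the runs of $\eta a$ begin, or on how long they are. For an interval $I\subset(0,1)$, let $\CA(I)$ be the set of integers $a$ prime to $p$ with $a/q\in I$. If $|I|\geq N^{-5}$, then $\#\CA(I)\geq q|I|/2$.

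Put $B=N^{16}$. Given $\eta\in\Delta_0$, $s\in\BP^1(\BF_N)$ and an integer $1\leq k\leq N$, let $R_{\eta,s,k}(a)$ be the number of indices $0\leq j<m$ in the continued fraction of $(\eta a \bmod q)/q$ such that
$$
s_j=s,\qquad b_{j+1}\geq k,\qquad\text{and, if $\eta=1$, also } v_j>B.
$$

\begin{prop}\label{prop}
There is a function $w:\BP^1(\BF_N)\to[0,\infty)$ with $\sum_sw(s)\ll\log q$ such that, for all $\eta,s,k$ as above and every interval $I\subset(0,1)$ with $|I|\geq N^{-5}$, we have
$$
\frac{1}{\#\CA(I)}\sum_{a\in\CA(I)}R_{\eta,s,k}(a)\ \leq\ \frac{w(s)}{k}+\frac1{N^2}.
$$
\end{prop}

We write $R_{\eta,s,k}=R'+R''$, where $R'$ counts the indices with $v_j\leq q^{11/20}$ and $R''$ counts the rest, and treat the two parts in separate lemmas. Both use the Weil--Estermann bound \cite[Corollary 11.12]{IK}
\begin{equation}\label{weil}
\Big|\sum_{x\in(\BZ/v\BZ)^\times}e\Big(\frac{h\bar x+h'x}{v}\Big)\Big|\leq\sigma_0(v)\,(h,h',v)^{1/2}v^{1/2},
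\end{equation}
where $\sigma_0$ is the number of divisors. For each integer $L\geq1$, a multiple of the Fej\'er kernel of order $\lceil L/2\rceil$ gives a trigonometric polynomial $\Phi_L\geq0$ of degree less than $L$, with coefficients $O(1/L)$, and with $\Phi_L(x)\geq1$ for $|x|\leq1/L$. Let $F$ be a translate of $\Phi_{\lfloor1/|I|\rfloor}$ which is at least $1$ on $I$. Then
\begin{equation}\label{F}
F(x)=\sum_{|l|<N^5}\hat F(l)e(lx),\qquad \hat F(0)\ll|I|,\qquad \sum_l|\hat F(l)|\ll1.
\end{equation}

Let $D_v(s)$ be the set of integers $d$ with $|d|\leq v$, $(d,v)=1$ and $d/v=s$ in $\BP^1(\BF_N)$, and put
$$
w_0(s)=\sum_{v\leq q}\frac{\#D_v(s)}{v^2}.
$$
Clearly $\sum_sw_0(s)\ll\log q$.

\begin{lem}\label{lem-first}
We have
$$
\frac1q\sum_{a\in\CA(I)}R'(a)\ll\frac{|I|\,w_0(s)}{k}+N^{-8+o(1)}.
$$
\end{lem}

\begin{proof}
Let $x=(\eta a \bmod q)/q$, and let $j$ be counted by $R'(a)$. The bottom row $(v,d)$ of $\gamma_j$ satisfies $d\in D_v(s)$ and $u_jd\equiv1 \bmod v$, and $|x-u_j/v|\leq1/(kv^2)$. Different indices give different rows. Hence $R'(a)\leq\sum_vG_v(x)$, where
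$$
G_v(x)=\sum_{d\in D_v(s)}\Phi_{kv^2}(x-\bar d/v),
$$
and $v$ runs over $1\leq v\leq q^{11/20}$, with $v>B$ if $\eta=1$. The degree of $G_v$ is less than $kv^2$, and $\hat G_v(0)\ll\#D_v(s)/(kv^2)$.

The set $D_v(s)$ is empty, or consists of the integers prime to $v$ in an arithmetic progression contained in $[-v,v]$ whose difference is prime to $v$. (The difference is $N$ if $N\nmid v$, and $1$ otherwise.) Completing the sum over $d$ and applying \eqref{weil}, we obtain
\begin{equation}\label{Gv}
|\hat G_v(h)|\leq N^{o(1)}\frac{(h,v)^{1/2}}{k\,v^{3/2}}\qquad(h\neq0).
\end{equation}
By orthogonality,
\begin{equation}\label{orth}
\frac1q\sum_{a \bmod q}F(a/q)\,G_v(\eta a/q)=\sum_{l+\eta h\equiv0 \bmod q}\hat F(l)\hat G_v(h).
\end{equation}
If $h=0$, then $l=0$. Summed over $v$, these terms give the first term in the lemma.

Suppose that $v\leq B$, so that $\eta\neq\pm1$. In any term of \eqref{orth} we have $|l|,|h|<N^{33}$ and $l^{p-1}\equiv h^{p-1} \bmod q$. Since $q>N^{33p}$, it follows that $l=\pm h$. Then $q$ divides $h(\eta\pm1)$, and $\eta\pm1$ is a $p$-adic unit, whence $h=0$. So these $v$ contribute nothing more.

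It remains to consider $v$ in a range $C<v\leq2C$, where $B\leq C\leq q^{11/20}$. For each $l$, the congruence has $O(1+kC^2/q)$ solutions $h$ with $|h|<4kC^2$. For $h\neq0$, we have $\sum_{v\leq2C}(h,v)^{1/2}\leq2C\sigma_0(|h|)$. By \eqref{F} and \eqref{Gv}, the terms with $h\neq0$ in this range add up to at most
$$
N^{o(1)}\big(C^{-1/2}+C^{3/2}/q\big)\leq N^{o(1)}\big(N^{-8}+q^{-7/40}\big).
$$
There are $O(\log q)$ ranges, and the lemma follows from \eqref{qsize}.
\end{proof}

\begin{lem}\label{lem-second}
We have
$$
\frac1q\sum_{a\in\CA(I)}R''(a)\ll\frac{|I|\log q}{kN}+N^{-8}.
$$
\end{lem}

\begin{proof}
We use Heilbronn's description of the Euclidean algorithm \cite{Heilbronn}. Let $a'=\eta a \bmod q$, and let $j$ be counted by $R''(a)$. Put $v=v_j$, $v'=v_{j-1}$, $\delta=\delta_j$, and let $r=|a'v_j-qu_j|$ and $r'=|a'v_{j-1}-qu_{j-1}|$ be the corresponding remainders. Then
$$
vr'+v'r=q,\qquad 0\leq v'\leq v,\qquad (r,r')=1,\qquad 1\leq r\leq r'/k,\qquad r'\leq q^{9/20},
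$$
$$
a'v\equiv-\delta r,\qquad a'v'\equiv\delta r' \pmod q.
$$
Different indices give different pairs $(r,r')$.

Fix a triple $(r,r',\delta)$ satisfying these conditions, and integers $x,y$ with $yr'-xr=1$. The two congruences show that the inverse $\beta$ of $a'$ modulo $q$ is given by
\begin{equation}\label{beta}
\beta\equiv\delta(xv+yv') \pmod q.
\end{equation}
The integer solutions of $vr'+v'r=q$ have the form $(v^0-tr,\ v'^{0}+tr')$, and $xv+yv'$ equals $t$ plus a constant. The inequalities $0\leq v'\leq v$ imply $v'\leq q/r'$, and confine $t$ to at most $q/r'^2+1$ consecutive integers. The vectors $(v^0,v'^{0})$ and $(-r,r')$ have determinant $q$, so they are independent modulo $N$. Hence the condition $\delta v'/v=s$ allows at most one class $t \bmod N$. Thus the residues \eqref{beta} given by the solutions with $0\leq v'\leq v$ and $\delta v'/v=s$ form an arithmetic progression modulo $q$, possibly empty, with difference $N$ and at most $q/(Nr'^2)+1$ terms.

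Let $G$ be the sum of the characteristic functions of these progressions, over all triples $(r,r',\delta)$. There are at most $2q^{9/10}$ of them. We have $R''(a)\leq G(\overline{\eta a})$, and
\begin{equation}\label{Gsum}
\sum_{\beta \bmod q}G(\beta)\ll\frac{q\log q}{kN}+q^{9/10}.
\end{equation}
We claim also that $G(\beta)\ll\log q$ for every $\beta$. Indeed, $r'(xv+yv')=xq+v'$. So, if $\beta$ lies in the progression attached to $(r,r',\delta)$, then $\delta\beta/q$ is within $1/r'^2$ of $x/r'$ modulo $1$. The reduced fraction $x/r'$ modulo $1$ determines $(r,r')$, because $xr\equiv-1 \bmod r'$. Only $O(1)$ such fractions have denominator in a given dyadic range, and the claim follows.

Define a function on $\BZ/q\BZ$ by $\psi(\beta)=F(\overline{\eta\beta}/q)-\hat F(0)$ if $p\nmid\beta$, and $\psi(\beta)=0$ otherwise. Then $\psi\ll1$, and
\begin{equation}\label{split}
\sum_{a\in\CA(I)}R''(a)\leq\hat F(0)\sum_\beta G(\beta)+\sum_\beta\psi(\beta)G(\beta).
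\end{equation}
By \eqref{F} and \eqref{weil}, every sum $\sum_\beta\psi(\beta)e(h\beta/q)$ has absolute value at most $N^{5/2+o(1)}q^{1/2}$. Put $U=\lfloor q^{1/20}\rfloor$ and
$$
\psi_U(\beta)=\frac1U\sum_{0\leq u<U}\psi(\beta+Nu).
$$
Parseval's identity gives $\sum_\beta|\psi_U(\beta)|^2\leq N^{5+o(1)}q/U$. Replacing $\psi$ by $\psi_U$ changes its sum over a progression of difference $N$ by $O(U)$. Therefore, by the Cauchy--Schwarz inequality and the claim,
$$
\frac1q\Big|\sum_\beta\psi(\beta)G(\beta)\Big|\ll q^{-1/20}+N^{5/2+o(1)}q^{-1/40}\ll N^{-8}.
$$
Substituting this and \eqref{Gsum} in \eqref{split} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Add the two estimates and divide by $\#\CA(I)/q\geq|I|/2$. The error terms become $N^{-3+o(1)}$. We may take for $w(s)$ a sufficiently large absolute multiple of $w_0(s)+(\log q)/N$.
\end{proof}

\section{Entropy and the proof of the main theorem}

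In this section, we prove Theorem \ref{thm1}. For a word $W$ in positive integers, let $I(W)$ be the open interval of numbers $[0;W,x]$ with $x>1$. Recall that if $v$ is the denominator of $[0;W]$, then $1/(2v^2)\leq|I(W)|\leq1/v^2$, and that $|I(WW')|\ll|I(W)|\,|I(W')|$.

Put $\ell=\lfloor\frac14\log N\rfloor$. We choose independently and uniformly
$$
b_1\in\{N,\ldots,2N-1\},\qquad b_2,\ldots,b_{\ell+1}\in\{1,2\},\qquad b_{\ell+2}\in\{N,\ldots,2N-1\}.
$$
The interval $I=I(b_1,\ldots,b_{\ell+2})$ has length at least $1/(32N^49^{\ell})\geq N^{-5}$. We then choose $a$ uniformly in $\CA(I)$. Its continued fraction begins with $b_1,\ldots,b_{\ell+2}$. The runs of $a$ with indices $0$ and $\ell+1$ are long. Those with indices $1,\ldots,\ell$ are short, and we call their union the \emph{segment} of $a$.

By \eqref{rec}, $s_1=1/b_1$. So $s_1$ is independent of $b_2,\ldots,b_{\ell+2}$, and takes each value with probability at most $1/N$. Consequently:
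\begin{equation}\label{unif}
\text{if $h\in GL_2(\BZ)$ depends only on $b_2,\ldots,b_{\ell+2}$, then $\Pr(s_1h=s)\leq1/N$ for every $s$.}
\end{equation}

We first deal with the runs of $a$ which come after the prescribed ones but are left out of Proposition \ref{prop}. For $j\geq\ell+2$, let $\Omega_j$ be the event that $j<m$ and $v_j\leq B$. It is empty for all but $O(\log q)$ values of $j$.

\begin{lem}\label{lem-early}
Let $j\geq\ell+2$.
\begin{enumerate}
\item We have $\Pr(\Omega_j \text{ and } b_{j+1}\geq M)\ll1/M$.
\item Given values of $b_1,\ldots,b_{\ell+1}$ for which $s_{\ell+1}\neq\infty$, and any $s$, the conditional probability that $\Omega_j$ holds and $s_j=s$ is $O(1/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $b_1,\ldots,b_{\ell+2}$, and let $W=(b_{\ell+3},\ldots,b_j)$ be a word, possibly empty, for which $v_j\leq B$. The interval $I'=I(b_1,\ldots,b_j)$ has $q|I'|\geq M$. So the conditional probability that $a/q\in I'$ is
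$$
\ll|I'|/|I|\ll|I(W)|.
$$
The points of $I'$ with $b_{j+1}\geq M$ lie in an interval of length $O(|I'|/M)$, so they have conditional probability $O(|I(W)|/M)$. Since $\sum_W|I(W)|\leq1$, the first assertion follows.

For the second, fix $b_1,\ldots,b_{\ell+1}$ and $W$. By \eqref{rec} and the assumption $s_{\ell+1}\neq\infty$, the point $s_j$ is an injective function of $b_{\ell+2} \bmod N$. Thus at most one of the $N$ values of $b_{\ell+2}$ gives $s_j=s$. Summing over $W$ as before proves the lemma.
\end{proof}

\begin{lem}\label{lem-long}
The expected number of long runs of all the $\eta a$, $\eta\in\Delta_0$, is $O(p\log q/M)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop} with $k=M$, and sum over $s$ and $\eta$. This gives $O(p\log q/M+p)$ for the runs which it counts. The remaining long runs are the closing runs, the runs of $a$ with indices $0$ and $\ell+1$, and those counted by Lemma \ref{lem-early}(1). As $\log q\geq M$ for large $N$, the result follows.
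\end{proof}

Next we show that the partial quotients $b_2,\ldots,b_{\ell+1}$ can usually be read off from $Z^\sh(a)$. For $1\leq j\leq\ell$, let $E_j$ be the last edge of the run in $\CT$ from $\gamma_ji$ to $\gamma_jT^{2\delta_j}i$, and let $e_j$ be its image in $\CG$. These edges depend only on $b_1,\ldots,b_j$. We say that \emph{the $j$-th test succeeds} for a chain on $\CG$ if its coefficient at $e_j$ is non-zero when $b_{j+1}=2$, and zero when $b_{j+1}=1$.

\begin{lem}\label{lem-test}
For each $1\leq j\leq\ell$, the $j$-th test fails for $Z^\sh(a)$ with probability $O(pM\log q/N)$.
\end{lem}

\begin{proof}
We begin in $\CT$. Attach to the vertex $\gamma i$ the Farey interval with endpoints $\gamma0$ and $\gamma\infty$. The vertices $\gamma_jT^{\delta_jk}i$ of the $j$-th run correspond to the intervals with endpoints
$$
\frac{u_j}{v_j}\quad\text{and}\quad\frac{ku_j+u_{j-1}}{kv_j+v_{j-1}}\qquad(0\leq k\leq b_{j+1}).
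$$
Along the segment, each interval is one of the two parts into which the mediant cuts the preceding one. In particular, the segment does not backtrack. If $b_{j+1}=2$, it passes exactly once along $E_j$. If $b_{j+1}=1$, then after the interval with $k=1$ it either stops, or moves to the part which does not have $u_j/v_j$ as an endpoint. In this case it never passes along $E_j$.

The segment occurs in $Z^\sh(a)$ with coefficient $1$. So the test succeeds unless one of the following happens:
\begin{enumerate}
\item[(a)] an edge of the segment other than $E_j$ maps to $e_j$, or an edge of the segment maps to $e_j^*$;
\item[(b)] a short run of some $\eta a$, not belonging to the segment of $a$, passes along $e_j$ or $e_j^*$.
\end{enumerate}

Consider (a), with $b_2,\ldots,b_{\ell+1}$ fixed. By \eqref{rec}, we can write $E_j=\gamma_1hE$, and each of the $O(\ell)$ edges of the segment as $\gamma_1h'E$, where $h$ and $h'$ do not depend on $b_1$ and have entries $O(3^\ell)$. In view of \eqref{mirror}, the event (a) says that $s_1$ is fixed by $h'h^{-1}$ with $h'\neq\pm h$, or by $h'(hJS)^{-1}$. These are elements of $GL_2(\BZ)$ different from $\pm1$, the latter having determinant $-1$. Their entries are $O(9^\ell)=O(N^{0.55})$. Hence they are not scalar modulo $N$, and each has at most two fixed points on $\BP^1(\BF_N)$. Thus (a) has probability $O(\ell/N)$.

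If (b) happens, then by Lemma \ref{lem-runs}(2) the origin of the run in question lies in
$$
\CB=e_j\CE\cup e_j^*\CE.
$$
This set is determined by $b_1,\ldots,b_j$. It consists of $O(M)$ points of the form $s_1h$, with $h$ as in \eqref{unif}. There are two kinds of runs to consider.

For the runs of $a$ with index at least $\ell+2$ and denominator at most $B$, we use Lemma \ref{lem-early}(2). The excluded case $s_{\ell+1}=\infty$ has probability at most $1/N$, by \eqref{unif}. So the probability that one of these runs has its origin in $\CB$ is $O(M\log q/N)$.

All the other runs occurring in (b) are counted by Proposition \ref{prop} with $k=1$. Given $I$, the probability that one of them has its origin in $\CB$ is therefore at most
$$
p\sum_{s\in\CB}\big(w(s)+N^{-2}\big).
$$
By \eqref{unif}, each $w(s_1h)$ has expectation at most $N^{-1}\sum_sw(s)\ll(\log q)/N$. This gives the bound $O(pM\log q/N)$, and the proof is complete.
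\end{proof}

We write $\Ent$ for Shannon entropy with natural logarithms, and $H_2(x)=-x\log x-(1-x)\log(1-x)$. We need only the chain rule, subadditivity, and Fano's inequality \cite[Chapter 2]{CT}. The last says that if a two-valued random variable $X$ can be guessed from $Y$ with probability of error at most $x\leq1/2$, then $\Ent(X\mid Y)\leq H_2(x)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $a^{(1)},\ldots,a^{(K)}$ be independent copies of $a$, where $K\geq1$ is chosen below, and put
$$
Z=\sum_{\lambda=1}^KZ(a^{(\lambda)})=Z^\sh+Z^\lo.
$$

\emph{The short part has large entropy.} Consider the $j$-th test attached to $a^{(\lambda)}$. By Lemma \ref{lem-runs}(1), the short parts of the other copies are supported on $O(KpM\log q)$ edges. They are independent of the test edge, which takes each value with probability at most $1/N$, by \eqref{unif}. Together with Lemma \ref{lem-test}, this shows that the test fails for $Z^\sh$ with probability at most $C_1KpM\log q/N$, where $C_1$ is an absolute constant. We take
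$$
K=\Big\lfloor\frac{N}{10\,C_1\,pM\log q}\Big\rfloor,
$$
so that each test fails with probability at most $1/10$. By \eqref{qsize}, we have $K\ell\gg N/(p^2M)$.

Let $A$ be the list of the $K$ numbers $b_1^{(\lambda)}$. Let $D$ be the list of the $K\ell$ numbers $b_{j+1}^{(\lambda)}$, $1\leq j\leq\ell$, ordered first by $\lambda$ and then by $j$. Then $\Ent(D\mid A)=K\ell\log2$. The test edge for an entry of $D$ is determined by $A$ and the earlier entries. So the chain rule and Fano's inequality give
$$
\Ent(D\mid A,Z^\sh)\leq K\ell\,H_2(1/10).
$$
As $\log2-H_2(1/10)>1/3$, we conclude that
\begin{equation}\label{short}
\Ent(Z^\sh)\geq\Ent(D\mid A)-\Ent(D\mid A,Z^\sh)\geq\frac{K\ell}{3}\geq\frac{c_1N}{p^2M},
\end{equation}
with an absolute constant $c_1>0$.

\emph{The long part has small entropy.} We have $Z^\lo=Y+\epsilon Y^*$, where $Y$ is a linear combination of the long runs of all the $\eta a^{(\lambda)}$. By Lemma \ref{lem-long}, the expected number of these runs is $O(Kp\log q/M)=O(N/M^2)$. By Lemma \ref{lem-runs}(3), we can write
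$$
Y=\sum_{s\in\BF_N}y_sP_s+y\Lambda+y'\Lambda',
$$
with random coefficients in $\BF_p$, such that the expected number of non-zero $y_s$ is at most $\vartheta N$. Here $\vartheta=C_2/M^2$ with $C_2$ absolute, and our choice of $M$ will ensure that $\vartheta\leq1/2$. Subadditivity and the concavity of $H_2$ now give
\begin{equation}\label{long}
\Ent(Z^\lo)\leq N\big(H_2(\vartheta)+\vartheta\log p\big)+2\log p\leq\frac{C_3N\log M}{M^2},
\end{equation}
with $C_3$ absolute, since $M\geq p$.

\emph{Conclusion.} Take $M=\lceil C_4p^{5/2}\rceil$. If the absolute constant $C_4$ is large enough, then $C_3(\log M)/M\leq c_1/(2p^2)$ for every $p$. By \eqref{short} and \eqref{long},
$$
\Ent(Z)\geq\Ent(Z^\sh)-\Ent(Z^\lo)\geq\frac{c_1N}{2p^2M}\gg\frac{N}{p^{9/2}}.
$$
On the other hand, $Z$ takes its values in the space spanned by all the cycles $Z(a)$. If this space has dimension $d$, then $\Ent(Z)\leq d\log p$, whence $d\gg N/p^5$. Passing to $H_1(X_0(N),\BF_p)$ lowers the dimension by at most $1$. By Lemma \ref{lem-cycle} and \eqref{sym}, the image is spanned by $V_q$ and the reduction of $\xi_q(1)$. Hence
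$$
\dim V_q\geq d-2\gg p^{-5}g.
$$
This completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Application to $\mu$-invariants}

In this section, we deduce the remaining results of the introduction. We write $q=p^n$, and let $H^\epsilon$ be the $\epsilon$-eigenspace of $H_1(X_0(N),\BF_p)$. For a newform $f$, an integer $r\geq1$ and $a\equiv1 \bmod p$, put
$$
d_r(a)=\varphi_f\big(\xi_{p^r}(a)-\xi_{p^r}(1)\big)\in\CO.
$$
This is the difference between the coefficients of $[a]$ and $[1]$ in $\theta_r(f)$. Thus $f$ is exceptional precisely when all the $d_r(a)$ lie in $\fp$.

\begin{lem}\label{lem-mu}
Assume that $f$ is ordinary at $\fp$ and that $\bar\rho_f$ is irreducible. If $f$ is not exceptional, then $\mu(f)=0$.
\end{lem}

\begin{proof}
Let $\alpha$ be the unit root of $X^2-a_p(f)X+p$. By \cite[Chapter I]{MTT}, the $\omega^\kappa$-branch of the $p$-adic $L$-function is the measure on $1+p\BZ_p$ which gives to $a+p^r\BZ_p$ the mass
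$$
\sum_{\eta\in\Delta}\eta^\kappa\Big(\alpha^{-r}\varphi_f\{\infty,\eta a/p^r\}-\alpha^{-r-1}\varphi_f\{\infty,\eta a/p^{r-1}\}\Big),
$$
and $\mu(f)$ is the least valuation of these masses. Since $\bar\rho_f$ is irreducible, there is a prime $l\nmid Np$ for which $1+l-a_l(f)$ is a unit. The class $(T_l-1-l)\{\infty,0\}$ is integral, so $\varphi_f\{\infty,0\}\in\CO$. Hence the measure is integral, and $\mu(f)\geq0$.

Suppose that $\mu(f)>0$. Subtracting the mass at $1$ from the mass at $a$, we find that
$$
d_r(a)\equiv\alpha^{-1}d_{r-1}(a) \pmod\fp\qquad(r\geq2).
$$
As $d_1(a)=0$, it follows by induction that $f$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $H^\epsilon=\bigoplus_\fm H^\epsilon_\fm$. Since $p$ is odd, $H^\epsilon_\fm$ is the reduction of $H_1(X_0(N),\BZ_p)^\epsilon_\fm$, and so its dimension is the rank of $\BT_\fm$. If the equivariant $\mu$-invariant does not vanish at $\fm$, then the coefficients of $\Theta_n$ all have the same image in $H^\epsilon_\fm$, and $V_q$ projects to zero there. Therefore $V_q$ is contained in the sum of the other $H^\epsilon_\fm$, and Theorem \ref{thm1} gives the result.
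\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $f$ is exceptional, then the reduction of $\varphi_f$ is a non-zero linear map $H^\epsilon\to\overline{\BF}_p$ which vanishes on $V_q$. It is an eigenvector for $\BT$, with the eigenvalues of $f$ modulo $\fp$. Eigenvectors with distinct systems of eigenvalues are linearly independent. So the number of these systems is at most $g-\dim V_q$, and the first assertion follows from Theorem \ref{thm1}. The second follows from the first and Lemma \ref{lem-mu}, because the system of eigenvalues determines $\bar\rho_f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
There are exactly $g-\nu$ ring homomorphisms $\BT\to\overline{\BF}_p$. Each is the reduction of the system of eigenvalues of a newform, since $\BT$ is finite and flat over $\BZ$ and $N$ is prime. By Theorem \ref{thm3}, at least $cp^{-5}g-\nu$ of them come from no exceptional form, and each of these provides a different non-exceptional one. Finally, if $p$ does not divide the discriminant of $\BT$, then $\BT/p\BT$ is reduced and $\nu=0$.
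\end{proof}

\end{document}
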